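\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{Statistical properties of periodic orbit pairs in the 4-disk billiard:\\ a pruning-proof local limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical theory relates spectral statistics to the sums and differences of the lengths of periodic orbits. Asamizuya computed their distribution in the 4-disk billiard for orbits with 17 collisions, and proposed that it has a periodic peak structure which survives pruning. We determine this distribution for orbits with $n\to\infty$ collisions, for every radius up to and including the one at which the disks touch. We prove that the joint histogram of length difference and length sum is Gaussian bin by bin, with relative error $O(n^{-1/2})$ in the bulk, for bins as narrow as $e^{-A\sqrt n}$ with any $A$. After a vanishing fraction of the orbits is removed, it is asymptotically Gaussian even for exponentially narrow bins. Earlier laws of this kind for open billiards require the no-eclipse condition, which excludes pruning. The pair statistics thus have a pruning-proof form, but it is a smooth one: at these resolutions the peaks disappear for long orbits.
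\end{abstract}
\maketitle

\section{Introduction}

\subsection{Classical chaos and spectral statistics}
The levels of a quantum system with a chaotic classical limit are expected to fluctuate like the eigenvalues of a random matrix \cite{BGS}. Semiclassical explanations of this rest on statistical assumptions about long periodic orbits. Such assumptions are hardest to justify when the symbolic dynamics is \emph{pruned}, that is, when some symbol sequences correspond to no orbit \cite{CGP,Hansen}.

\subsection{Periodic orbit theory and the spectral form factor}
For a billiard at wave number $p$, the trace formula \cite{Gutzwiller} turns the form factor into a sum over pairs of periodic orbits,
\begin{equation}
K(L)\propto\Big\langle\sum_{\gamma,\gamma'}B_\gamma B_{\gamma'}^*\,e^{ip(L_\gamma-L_{\gamma'})}\,\delta\Big(L-\frac{L_\gamma+L_{\gamma'}}2\Big)\Big\rangle ,\label{form}
\end{equation}
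where $L_\gamma$ is the length and $B_\gamma$ an amplitude. The diagonal terms give the leading random matrix behaviour \cite{Berry}. The other terms depend on the joint distribution of $L_\gamma-L_{\gamma'}$ and $L_\gamma+L_{\gamma'}$.

\subsection{Progress on correlations among periodic orbits}
Argaman et al.\ \cite{Argaman} inferred from random matrix theory that actions must be correlated, and Sieber and Richter \cite{SR} identified the pairs behind the first correction. Asamizuya \cite{A} asked whether correlations withstand pruning. He studied four disks of radius $r$ centred on a square of side $2$, where pruning begins at $r=0.907\ldots$ and the disks touch at $r=1$. For $0.5\le r\le1$ he found periodic peaks in the joint histogram of the orbits with 17 collisions, and he called this structure pruning-proof. The effect of the bin width was left open.

Rigorous pair asymptotics begin with Pollicott and Sharp \cite{PoS}, for negatively curved surfaces. Petkov and Stoyanov obtained them for planar open billiards, in subexponentially shrinking intervals \cite{PS1}, and counted single orbits in exponentially shrinking intervals \cite{PS2}. They assume that no obstacle meets the convex hull of two others. For the four disks this means $r<1/\sqrt2$.

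For billiards with grazing orbits, the measure of maximal entropy of a finite horizon Sinai billiard was constructed by Baladi and Demers \cite{BD} under a sparse recurrence condition, and by Climenhaga and Day \cite{CD} in general. These works do not treat length statistics, open tables or cusps. We know of no earlier pair correlation theorem for a pruned dispersing billiard.

\subsection{What should be measured, and at what resolution?}
\begin{description}
\item[(a) The statistic.] We keep the choice of \cite{A}: the unweighted histograms of length difference and length sum over the orbits with $n$ collisions.
\item[(b) The resolution.] The lengths spread over a range of order $\sqrt n$. A central limit theorem would say nothing about peaks of width one or less. We therefore need estimates for individual bins whose width shrinks with $n$.
\end{description}

\subsection{Aims of this paper}
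We prove the following for every $0<r\le1$, with no further hypothesis.
\begin{enumerate}
\item[(a)] The histograms obey a Gaussian law in each bin of width at least $e^{-A\sqrt n}$, for any fixed $A$.
\item[(b)] The same holds in bins of width at least $e^{-\delta n}$, for some $\delta>0$, once a fraction $o(1)$ of the orbits is removed.
\end{enumerate}
The precise statements are Theorems \ref{single} and \ref{pairs}. They imply that the pair asymptotics of \cite{PoS,PS1} hold throughout the pruned range, including the table with cusps.

\subsection{Plan of this article}
Section II shows that almost all periodic orbits are free concatenations of blocks, although pruning need not be described by finitely many rules. Section III reduces the pair statistics to those of single orbits. Section IV estimates the Fourier transform of the length distribution. Section V contains the results, and Section VI discusses the peaks.

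Several tools are borrowed. Unfolding a billiard into a CAT(0) space goes back to \cite{BFK}; see also \cite{FL}. Monotone pruning fronts appear in \cite{Hansen}. The passage from an entropy gap to a tower is in the spirit of \cite{Climenhaga}, and our version uses Kesten's pattern argument \cite{Kesten}. The count of square-root singularities in Section IV\,B follows the sparse recurrence idea of \cite{BD}. The cancellation mechanism in Section IV\,D is Dolgopyat's \cite{Dolgopyat}; forms of it without uniform distortion or doubling occur in \cite{LP,TZ}.

\section{System}

\subsection{4-disk billiard}
Fix $0<r\le1$. The disks $D_0,D_1,D_2,D_3$ have radius $r$ and centres $(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$. Every periodic orbit lies in
\[
Q=[-1,1]^2\setminus\textstyle\bigcup_a\operatorname{int}D_a ,
\]
because at its rightmost reflection the outward normal cannot point to the right, and similarly in the other directions. The boundary of $Q$ consists of four quarter circles $\Gamma_a$ and four straight \emph{gaps}, which shrink to \emph{cusps} when $r=1$. A path is \emph{regular} if it is a billiard path that avoids the cusps and is nowhere tangent to a disk.

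A \emph{word} is a sequence of letters $a_i\in\mathbb Z/4$ with $a_{i+1}\ne a_i$; we call $i$ the time. A \emph{step} $a_{i+1}-a_i$ is $\pm1$ between \emph{neighbours} and $2$ along a \emph{diagonal}. A \emph{return} is a subword $aba$ in which $a$ and $b$ are neighbours.

Let $\cP_n$ be the set of words $a_0\dots a_{n-1}$, read cyclically, that belong to regular periodic orbits. Let $\cW_n$ be the set of $n$-letter subwords of the periodic sequences of all regular periodic orbits. By submultiplicativity
\[
h=\lim_{n\to\infty}n^{-1}\log|\cW_n|
\]
exists, and $|\cP_n|\le|\cW_n|\le C_\varepsilon e^{(h+\varepsilon)n}$. The positive constants $c,C$ may change from line to line. They depend on $r$ and on parameters already fixed, never on $n$.

\subsection{Pruning}
We attach a curve to every word, pruned or not. With its intrinsic metric $d_Q$, the Jordan domain $Q$ is CAT(0) \cite{Bishop}, and the arcs $\Gamma_a$ are convex in it. For a word $a_0\dots a_m$, glue $m$ copies of $Q$ in a row, the $i$th to the next along $\Gamma_{a_i}$. The result is CAT(0). Hence its geodesics are unique and depend continuously on their endpoints, and local geodesics are geodesics \cite[II.1.4, II.11.1]{BH}.

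Choose \emph{endpoints} $q_0\in\Gamma_{a_0}$ and $q_m\in\Gamma_{a_m}$ in the first and last copies. We call the projection to $Q$ of the geodesic between them the \emph{geodesic of the word}. It minimizes $\sum d_Q(q_i,q_{i+1})$ over the \emph{vertices} $q_i\in\Gamma_{a_i}$. Its part between two vertices is the geodesic of the corresponding subword. A regular path is the geodesic of its word. Minimality gives three facts.
\begin{enumerate}
\item[(G1)] Each flight from $q_i$ to $q_{i+1}$ is a $C^1$ curve made of segments and subarcs of the $\Gamma_a$. Away from cusps the reflection law holds at interior vertices, possibly with tangential incidence. An arc is met transversally only at a vertex. A gap is met only at an endpoint, unless the whole geodesic runs along it.
\item[(G2)] If a vertex is a cusp, then all earlier vertices or all later vertices are this cusp. Otherwise, sliding the consecutive vertices at the cusp outwards by $\varepsilon$ would save $2\varepsilon+o(\varepsilon)$ in length.
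\item[(G3)] Suppose the geodesic is tangent to $\Gamma_b$ away from the cusps, at an interior vertex or in a flight between two other arcs. Following $\Gamma_b$ and then its tangent line, in either direction, one next meets a neighbouring arc. So the tangency occurs in a subword $(b\mp1,b,b\pm1)$ or $(b\mp1,b\pm1)$.
\end{enumerate}
We call these subwords \emph{long} and \emph{short passages along $\Gamma_b$}. For given endpoints, a short passage is \emph{touched} if its flight meets $\Gamma_b$. A long passage is touched if the short passage obtained by deleting $b$ is touched. In that case the two words have the same geodesic, which has no corner on $\Gamma_b$. Conversely, a tangential reflection in a long passage gives a local geodesic of the shortened word, so the passage is touched. No passage of a regular path is touched.

The \emph{window} $a_{i-k}\dots a_{i+k}$ of radius $k$ \emph{certifies} the time $i$ if
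\begin{enumerate}
\item[(i)] neither $a_{i-k}\dots a_{i-1}$ nor $a_{i+1}\dots a_{i+k}$ is written with just two neighbouring letters;
\item[(ii)] no passage contained in $a_{i-1}a_ia_{i+1}$ is touched, for any endpoints of the window.
\end{enumerate}
Larger windows then certify $i$ as well. We write $k_i\le\infty$ for the least certifying radius. At a certified time, (G2) and (G3) show that the reflection is transversal and that the two adjacent flights meet no third arc.

A cyclic word with all $k_i$ finite belongs to $\cP_n$. Indeed, a minimizer of the cyclic sum $\sum d_Q(q_i,q_{i+1})$ avoids the cusps, by the argument for (G2). Its periodic repetition is thus a local geodesic, and certification makes it regular. A regular periodic orbit is determined by its word, since the cyclic sum is convex in arclength coordinates and its Hessian at such an orbit is positive definite; see (\ref{hess}) below.

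\subsection{Pruning in the 4-disk billiard}
By symmetry it is enough to discuss passages from $2$ to $0$ along $\Gamma_1$.

\begin{lemma}\label{returns}
If such a passage is touched, then the word reads $0,1,0$ forwards from the end of the passage, or $2,1,2$ backwards from its start, in each case as far as the word extends.
\end{lemma}
\begin{proof}
If the contact with $\Gamma_1$ includes a cusp, this follows from (G2). Otherwise, after a reflection and time reversal if necessary, the geodesic leaves $\Gamma_1$ tangentially at or beyond its midpoint, heading for $\Gamma_0$.

Describe a point of $\Gamma_0$ or $\Gamma_1$ by its angle $\alpha\ge0$ from the line joining the two centres. Describe a velocity by its angle $\psi$ with the vertical, positive to the right. A flight between these arcs, followed by a reflection, satisfies
\begin{equation}
r\sin(\psi+\alpha)+r\sin(\psi-\alpha')=2\sin\psi,\qquad\psi'=\psi-2\alpha'.\label{flight}
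\end{equation}
Initially $\psi_0+\alpha_0=90^\circ$ and $\psi_0\ge45^\circ$. Hence $\alpha_1=\psi_0-\arcsin(\frac2r\sin\psi_0-1)$. This decreases in $\psi_0$, because the arcsine term has derivative at least $1$. Therefore
\[
0\le\alpha_1\le45^\circ-\arcsin(\sqrt2/r-1).
\]
It follows that $r>0.82$ and $\alpha_1\le\alpha_*$, where $\alpha_*=20.6^\circ$ for $r\ge0.95$ and $\alpha_*=16^\circ$ for $r<0.95$. Then $\psi_1>0$. The next flight moves to the right and cannot end in the gap, so it meets $\Gamma_1$, at some $\alpha_2\le\alpha_1$.

If $\psi_2\ge0$, the following flight meets $\Gamma_0$ for the same reason. Otherwise $\beta=-\psi_2\le4\alpha_*-45^\circ$. By (\ref{flight}), the line of flight passes the centre of $D_0$ at distance at most $2\sin\beta-r\sin(\beta-\alpha_*)$. This bound increases in $\beta$. It is less than $r$ in both cases, since
\[
2\sin37.4^\circ<1.215<0.95\,(1+\sin16.8^\circ),\qquad 2\sin19^\circ<0.82 .
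\]
So this flight also meets $\Gamma_0$. All these meetings are transversal, and hence are vertices.
\end{proof}

In particular $k_i\le3$ if the window of radius $3$ contains no return. Every word without returns can be closed to a cyclic word without returns. Counting step sequences that avoid $(+1,-1)$ and $(-1,+1)$ gives
\begin{equation}
e^h\ge1+\sqrt2 .\label{entropy}
\end{equation}

Next fix the copy of $Q$ in which a short passage from $2$ to $0$ takes place. Unfold across $\Gamma_2$ along all pasts of a given length, and across $\Gamma_0$ along all futures of a given length. We obtain a CAT(0) closed disc, whose boundary contains $\Gamma_1$. The arcs of possible starting points lie in order on one side of $\Gamma_1$, and those of final points on the other. Write $p'\preceq p$ if $p'$ lies between $p$ and $\Gamma_1$.

\begin{lemma}\label{front}
(a) If the geodesic $[p,q]$ meets $\Gamma_1$, and $p'\preceq p$, $q'\preceq q$, then $[p',q']$ meets $\Gamma_1$.

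(b) Consider the words of $\cW$ that have a passage in a prescribed position, with $i$ letters up to its start and $j$ letters from its end on. The passage is touched for some endpoints in at most $C(|\cW_i|+|\cW_j|)$ of them.
\end{lemma}
\begin{proof}
(a) Let $z\in[p,q]\cap\Gamma_1$. The points $p,p',z,q',q$ lie in this order on the boundary. So $[p',q']$ meets both $[p,z]$ and $[z,q]$. By uniqueness of geodesics it contains $z$.

(b) Fix the type of passage, and number the pasts and the futures in the order $\preceq$. Each word in question also has endpoints for which the passage is untouched, since it belongs to a regular orbit. By (a), no such word has both numbers strictly smaller than another. Hence each value of the difference of the two numbers occurs at most once.
\end{proof}

Counting also the failures of condition (i), we obtain
\begin{equation}
\#\{\text{non-certifying windows of radius }k\text{ in }\cW_{2k+1}\}\le C3^k .\label{undecided}
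\end{equation}

Fix $k\ge3$. A word is \emph{clean} if each of its windows of radius $k$ certifies its centre. An \emph{exit} is a word of $2k$ letters, not ending in a return, which has two clean extensions by $k$ letters, one starting with the step $+1$ and one with $-1$. An \emph{entry} is a reversed exit.

\begin{lemma}\label{exit}
(a) An exit followed by any number of diagonal steps is clean.

(b) At most $C\,27^k(7/3)^\ell$ clean words of $\ell$ letters contain no exit, with $C$ independent of $k$.
\end{lemma}
\begin{proof}
(a) Let the exit end at time $0$. Consider a passage that ends by time $0$, and a window that reaches beyond time $0$. In the order $\preceq$, futures starting with a diagonal step lie between those starting with $+1$ and with $-1$. By Lemma \ref{front}(a), if the passage were touched for the diagonal extension, it would be touched for one of the two clean extensions. Later passages are untouched by Lemma \ref{returns}, because the exit does not end in a return.

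Condition (i) holds for the right half of each window, since that half ends in a diagonal step. For the left half it is inherited from the clean extensions if the centre is at most $0$. For later centres the left half ends either in a diagonal step or in the last three letters of the exit.

(b) Consider the tree of prefixes of these words, at depths from $2k$ to $\ell-k$. A prefix that does not end in a return cannot continue by both $+1$ and $-1$. Give a prefix the weight $7$ if it ends in a return, $5$ if it ends in another step $\pm1$, and $4$ if it ends in a diagonal step. Its children then have total weight at most $16$, $11$ or $9$, respectively. So the total weight grows by at most $7/3$ per level. The other $3k$ letters contribute at most $C27^k$.
\end{proof}

\subsection{Construction of periodic orbits}
Divide a word of $\cW_n$, or a cyclic word of $\cP_n$, into consecutive \emph{pieces} of $\ell=200k$ letters and a remainder. Take all non-certifying windows of radius at least $k$ that fit in the word, enlarge each by one letter at both ends, and let $U$ be their union. A piece is \emph{good} if it misses $U$ and contains both an exit and an entry. A piece that misses $U$ is clean.

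\begin{lemma}\label{good}
Given $\eta>0$, fix $k$ large enough. Then all but $O(e^{(h-c)n})$ words of $\cW_n$, and likewise of $\cP_n$, have at least $(1-\eta)n/\ell$ good pieces.
\end{lemma}
\begin{proof}
Suppose $|U|\ge\eta n/1000$. The Vitali covering lemma gives disjoint non-certifying windows of radius at least $k$ and total length at least $\eta n/4000$. There are at most $n/2k$ of them, so their positions can be chosen in $e^{o_k(1)n}$ ways, where $o_k(1)\to0$ as $k\to\infty$. Fill the windows using (\ref{undecided}) and the stretches between them using $|\cW_j|\le C_\varepsilon e^{(h+\varepsilon)j}$. The number of words is at most
\[
\exp n\big[h+\varepsilon+o_k(1)-(h-\log\sqrt3)\eta/4000\big].
\]
By (\ref{entropy}) the exponent is less than $hn$ for small $\varepsilon$ and large $k$. For the other words, at most $201|U|/\ell<\eta n/4\ell$ pieces meet $U$.

By Lemma \ref{exit}(b), at most $C(2.4)^\ell$ clean pieces lack an exit or an entry, and $2.4<e^h$. The positions of such pieces can be chosen in at most $2^{n/\ell}$ ways. The same count therefore shows that words with at least $\eta n/2\ell$ of them number $O(e^{(h-c)n})$, if $k$ is large.
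\end{proof}

Fix $R\ge3$; its value is chosen in Lemma \ref{chain}. A time $t$ in a periodic sequence is a \emph{cut} if $a_t=0$, the letters $a_{t-R}\dots a_{t+R}$ alternate between $0$ and $2$, and
\[
k_i\le|i-t|+3\quad\text{for all }i\in\mathbb Z .
\]
A \emph{block} $b$ is a word that runs from a cut up to the letter before the next cut. Let $m(b)$ be its number of letters.

Blocks concatenate freely. In any cyclic concatenation, the $R$ letters on each side of a junction alternate between $0$ and $2$. So each block has the same $R$ letters on both sides as in its original occurrence. Its least certifying windows reach at most three letters beyond its junctions, and so its numbers $k_i$ are unchanged. Thus the concatenation is the word of a regular orbit and the junctions are cuts. Any further cut would also have been a cut in the original occurrence of its block, so there is none.

The word $02$ is a block. The cyclic word $(02)^N012$ has no return. For large $N$ its letter $1$ therefore lies in a block $X_0$ of odd length. Let $X_1$ be the mirror image of $X_0$, with $3$ in place of $1$.

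\begin{proposition}\label{tower}
Only $O(e^{(h-c)n})$ words of $\cP_n$ have at most one cut. Moreover,
\begin{equation}
\sum_be^{-hm(b)}=1,\qquad\sum_{m(b)=m}e^{-hm}\le Ce^{-cm},\qquad|\cP_n|=e^{hn}\big(1+O(e^{-cn})\big).\label{renewal}
\end{equation}
\end{proposition}
\begin{proof}
\emph{Surgery.} Let $P'$ be a prefix of a good piece that ends in an exit, and $P''$ a suffix of a good piece that begins with an entry. Join them into $P'VP''$, using a path of bounded length from the last letter of $P'$ to the first of $P''$. Choose this path to have no return, to begin and end with $2k$ diagonal steps, and to contain at least $2(k+R)+9$ consecutive letters alternating between $0$ and $2$. By Lemmas \ref{returns} and \ref{exit}(a), $P'VP''$ is clean.

In a cyclic word, replace any number of good pieces in this way, taking $P'$ and $P''$ from the piece being replaced. The first and last $2k$ letters of each piece are kept. So every window of radius $k$ either certifies or is an old window in $U$. In the second case the least certifying window with that centre also lies in $U$, and it is unchanged. Hence the new word belongs to a regular orbit, and each new piece contains a cut.

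A cut $t$ at distance more than $2k+R$ from all new pieces was already a cut. Indeed, an old non-certifying window violating the cut condition at $t$ would lie either in $U$ or within $2k$ of $t$, and would be unchanged.

\emph{Few words have at most one cut.} Apply Lemma \ref{good} with $\eta=1/2$. Let $Y$ be the set of words in $\cP_n$ with at most one cut and at least $n/2\ell$ good pieces. Operate on any $j=\lfloor\beta n\rfloor$ good pieces of such a word. The result has at most $n+Cj$ letters and at most $Cj$ cuts. The original word and the chosen pieces can be recovered in at most $C^j$ ways: select $j$ cuts, and specify for each the extent of the new piece and the old piece. Hence
\[
|Y|\,(2\ell\beta)^{-j}\le C^je^{hn+o(n)} .
\]
For small $\beta$ this proves the first assertion.

\emph{The growth rate of $\cP_n$ is $h$.} For any $\eta$, Lemma \ref{good} applies to at least half of $\cW_n$ when $n$ is large. In each such word take $P''$ from the first good piece and $P'$ from the last. Discard the letters outside them, and close the word with $V$. As above, we obtain a regular periodic orbit with at most $n+C$ collisions. At most $\eta n+C$ letters were discarded. Thus $\limsup n^{-1}\log|\cP_n|\ge h-\eta\log3$ for every $\eta$.

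\emph{Renewal.} Put $F(z)=\sum_bz^{m(b)}$. A block of $m$ letters gives a word of $\cP_m$ with exactly one cut, so $F$ is analytic in a disc of radius greater than $e^{-h}$. The words with a cut have the generating function $zF'(z)/(1-F(z))$. Its radius of convergence is $e^{-h}$ by the previous two steps, so $F(e^{-h})=1$. Since $02$ and $X_0$ have coprime lengths, $e^{-h}$ is the only zero of $1-F$ in a slightly larger disc, and it is simple. This gives (\ref{renewal}).
\end{proof}

\section{Analysis I: statistics of pairs of periodic orbits}

\subsection{Distributions of length difference and length sum}
Let $L_\gamma$ be the length of the orbit $\gamma\in\cP_n$. For intervals $I_-$ and $I_+$ define
\begin{align*}
C_n^-(I_-)&=|\cP_n|^{-2}\,\#\{(\gamma,\gamma'):L_\gamma-L_{\gamma'}\in I_-\},\\
C_n^+(I_+)&=|\cP_n|^{-2}\,\#\{(\gamma,\gamma'):L_\gamma+L_{\gamma'}\in I_+\},\\
C_n^\pm(I_-,I_+)&=|\cP_n|^{-2}\,\#\{(\gamma,\gamma'):L_\gamma-L_{\gamma'}\in I_-,\ L_\gamma+L_{\gamma'}\in I_+\}.
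\end{align*}
Up to normalization these are the histograms of \cite{A}, which omit the pairs $\gamma=\gamma'$.

Counting conventions do not affect our results. Only $O(n3^{n/2})$ words are fixed by a nontrivial combination of a cyclic shift, a symmetry of the square and time reversal. By (\ref{entropy}) this is an exponentially small fraction of $\cP_n$. So one may identify orbits under these operations, or omit repetitions and diagonal pairs.

\subsection{Reduction to single orbits}
For constants $\mu$ and $\sigma>0$, let $\mathcal N_n$ be the normal law with mean $n\mu$ and variance $n\sigma^2$. The difference and the sum of two independent variables with this law are independent. Their laws $\mathcal N_n^-$ and $\mathcal N_n^+$ are normal, with means $0$ and $2n\mu$ and variance $2n\sigma^2$.

\begin{lemma}\label{reduce}
Let $\nu$ be a measure of mass at most $1$. Suppose that $|\nu(I)-\mathcal N_n(I)|\le\varepsilon|I|/\sqrt n$ for all intervals with $|I|\ge\Delta$, where $\varepsilon\le1$. Then, for $|I_-|,|I_+|\ge\Delta$,
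\begin{gather*}
\big|\nu\otimes\nu\{x\pm y\in I_\pm\}-\mathcal N_n^\pm(I_\pm)\big|\le C\varepsilon|I_\pm|/\sqrt n\quad\text{for each sign},\\
\big|\nu\otimes\nu\{x-y\in I_-,\ x+y\in I_+\}-\mathcal N_n^-(I_-)\mathcal N_n^+(I_+)\big|\le C\varepsilon|I_-||I_+|/n .
\end{gather*}
\end{lemma}
\begin{proof}
A short interval is the difference of two longer ones. So the error for an arbitrary interval is at most $\varepsilon(|I|+2\Delta)/\sqrt n$. Write
\[
\nu\otimes\nu-\mathcal N_n\otimes\mathcal N_n=(\nu-\mathcal N_n)\otimes\nu+\mathcal N_n\otimes(\nu-\mathcal N_n)
\]
and apply Fubini's theorem. This gives the first bound. For the second, the sections of the cell are intervals of length at most $\min|I_\pm|$. They are nonempty only over an interval of length $\max|I_\pm|$, whose mass under $\nu$ or $\mathcal N_n$ is at most $C\max|I_\pm|/\sqrt n$.
\end{proof}

\section{Analysis II: statistics of single periodic orbits}

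\subsection{Length of a chain of blocks}
Parametrize $\Gamma_0$ by arclength from its midpoint, and put $\Lambda=[-\delta_0,\delta_0]$. A \emph{chain} $w=b_1\dots b_N$ is a nonempty concatenation of blocks. Append a final letter $0$, and let $S_w(s,t)$ be the length of the geodesic with endpoints $s$ and $t$.

\begin{lemma}\label{chain}
Take $\delta_0$ small and then $R$ large. For every chain and all $s,t\in2\Lambda$, the geodesic is regular and depends smoothly on $(s,t)$. Its vertices at interior junctions lie in the interior of $\Lambda$.
\end{lemma}
\begin{proof}
Let $\tau_i$ be the flight lengths, $\varphi_i$ the angles of incidence, and $x_i$ the signed distance of $q_i$ from the line through the centres of $D_0$ and $D_2$. At a regular reflection between two flights joining these disks,
\[
x_i\Big(\frac1{\tau_{i-1}}+\frac1{\tau_i}+\frac{2\cos\varphi_i}r\Big)=\frac{x_{i-1}}{\tau_{i-1}}+\frac{x_{i+1}}{\tau_i}.
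\]
Here both flight lengths exceed $0.8$, and $\cos\varphi_i>0.8$. Thus $|x_i|\le\frac23\max|x_{i\pm1}|$. Iterating this inequality proves the last assertion for regular geodesics, and for periodic orbits, once $(2/3)^R$ is small compared with $\delta_0$. It also shows that the first and last flights lie within $2\delta_0$ of the diagonal. For small $\delta_0$ the path therefore extends by three regular diagonal flights at each end.

The set of $(s,t)\in(2\Lambda)^2$ with a regular geodesic is nonempty, because of the periodic orbit of $w$. It is open, with smooth dependence, by the implicit function theorem and (\ref{hess}). It is also closed. A limit of the extended paths is a geodesic of the extended word, in which every time of $w$ is certified. So this set is the whole square.
\end{proof}

The second variation of the length of a regular path with $m$ flights is
\begin{equation}
\sum_{i<m}\frac{(\zeta_{i+1}-\zeta_i)^2}{\tau_i}+\frac1r\sum_{i\le m}e_i\cos\varphi_i\,\delta s_i^2,\qquad\zeta_i=(-1)^i\cos\varphi_i\,\delta s_i ,\label{hess}
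\end{equation}
where $e_i=1$ at the two ends and $e_i=2$ elsewhere; see \cite{CM} for the linearized billiard dynamics. Its Jacobi equation is
\begin{equation}
\frac{\zeta_{i+1}-\zeta_i}{\tau_i}=\frac{\zeta_i-\zeta_{i-1}}{\tau_{i-1}}+\frac{2\zeta_i}{r\cos\varphi_i}.\label{jacobi}
\end{equation}
Put $\rho_w=|\partial_s\partial_tS_w|$. Then $\rho_w=\cos\varphi_0\cos\varphi_m/\zeta_m$ for the solution with $\zeta_0=0$ and $\zeta_1=\tau_0$. This solution increases, and it at least doubles during the last flight of each block. The end flights of a chain are long and nearly normal. Hence
\begin{equation}
c\,\mathrm{Id}\le\operatorname{Hess}S_w\le C\,\mathrm{Id},\qquad0<\rho_w\le C2^{-N}.\label{basic}
\end{equation}
Let $u$ be the junction vertex of $w'w''$. Differentiating $S_{w'w''}(s,t)=\min_u[S_{w'}(s,u)+S_{w''}(u,t)]$ gives
\begin{equation}
|\partial_su|\le C\rho_{w'},\qquad|\partial_tu|\le C\rho_{w''},\qquad c\rho_{w'}\rho_{w''}\le\rho_{w'w''}\le C\rho_{w'}\rho_{w''}.\label{mult}
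\end{equation}
From now on, extrema are taken over $\Lambda^2$.

Let $G(b)$ be $C_0$ plus the least $g\ge0$ such that $\rho_b\ge e^{-g}$ and the third derivatives of $S_b$ are at most $e^g$ on $\Lambda^2$. Choose the constant $C_0\ge1$ so that
\begin{equation}
\min\rho_{wb}\ge e^{-G(b)}\min\rho_w .\label{lower}
\end{equation}
Let $\mathsf H\ge c\,\mathrm{Id}$ be the tridiagonal Hessian of $\sum_jS_{b_j}$ in the interior junction vertices. Then $\rho_w=\prod_j\rho_{b_j}/\det\mathsf H$. Using $d\log\det\mathsf H=\operatorname{tr}(\mathsf H^{-1}d\mathsf H)$ together with (\ref{basic}) and (\ref{mult}), we get the distortion bound
\begin{equation}
\log\frac{\max\rho_w}{\min\rho_w}\le C\sum_{j=1}^Ne^{2G(b_j)}\big(2^{-j}+2^{-(N-j)}\big).\label{distortion}
\end{equation}

\begin{lemma}\label{cross}
Let $l_0,l_1,w,r_0,r_1$ be chains, and fix $u\in\Lambda$. Suppose that $l_\alpha$ ends with $X_\alpha$ and $r_\alpha$ begins with $X_\alpha$. Put $S_{\alpha\beta}=S_{l_\alpha wr_\beta}(u,u)$. There are constants $c_1,C_1>0$, independent of these choices, such that
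\[
c_1\min\rho_w\le|S_{11}-S_{10}-S_{01}+S_{00}|\le C_1\max\rho_w .
\]
\end{lemma}
\begin{proof}
Put $f_\alpha(s)=S_{l_\alpha}(u,s)$ and $g_\beta(t)=S_{r_\beta}(t,u)$, and interpolate linearly for $\alpha,\beta\in[0,1]$. Let $S_{\alpha\beta}$ be the minimum over $\Lambda^2$ of $f_\alpha(s)+S_w(s,t)+g_\beta(t)$. By Lemma \ref{chain}, each partial derivative changes sign across $\Lambda$ when $\alpha,\beta\in\{0,1\}$. The same then holds for all $\alpha,\beta$, so the minimum is interior. At the minimizer,
\[
\partial_\alpha\partial_\beta S_{\alpha\beta}=(f_1-f_0)'(s)\,(g_1-g_0)'(t)\,\partial_s\partial_tS_w\big/\det\operatorname{Hess},
\]
and the determinant lies between $c$ and $C$. Since $|f_\alpha'|,|g_\beta'|\le1$, the upper bound follows.

For $\alpha\in\{0,1\}$ we have $f_\alpha'(s)=\partial_2S_{X_\alpha}(s_\alpha,s)$ for some $s_\alpha\in\Lambda$. These two numbers are never equal. Otherwise two regular paths with different words of the same length would arrive at one point with one velocity. By compactness of $\Lambda^3$, $|(f_1-f_0)'|\ge c$, and likewise for $g$. The mixed derivative thus has constant sign, and integration gives the lower bound.
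\end{proof}

\subsection{Nearly grazing collisions}
By (\ref{renewal}), $e^{-hm(b)}$ is a probability distribution on the blocks. We write $\E$ for its expectation. Under pruning, $G(b)$ has no obvious bound in terms of a power of $m(b)$, because collisions can come arbitrarily close to grazing.

\begin{proposition}\label{moment}
$\E\,G<\infty$.
\end{proposition}
\begin{proof}
Take a new large integer $k$, and divide a block $b$ of $m$ letters into pieces of $k$ letters. Call a time \emph{risky} in any of three cases:
\begin{itemize}
\item it lies in the incomplete last piece;
\item it lies in the longest prefix or suffix of its piece that is written with just two neighbouring letters;
\item it is the middle of a long passage that is touched for some endpoints of its piece.
\end{itemize}
At any other time the reflection is transversal and not at a cusp, for all endpoints of the piece. By compactness, $\cos\varphi\ge c_k$ there. Let $J$ be the number of risky times.

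\emph{Step 1: $G(b)\le C_km^22^J$.} By the law of sines, as in (\ref{flight}), a collision map $(s,\varphi)\mapsto(s',\varphi')$ between two given disks has a simple form. The quantity $\sin\varphi'$ is a smooth function of $(s,\varphi)$, and $s'$ is affine in $(s,\varphi,\varphi')$. So if two paths with the same word are at phase-space distance $d_j$ at time $j$, then
\begin{equation}
d_{j+1}\le C\min\big(d_j^{1/2},\ d_j/\cos\varphi_{j+1}\big).\label{holder}
\end{equation}

Fix $(s,t)\in\Lambda^2$ and $0<i<m$. When $t$ varies, (\ref{jacobi}) shows that $\varphi_i$ is strictly monotone and $|d\varphi_i|\ge|ds_i|/r$. Move $t$ by $\delta_0$ in the direction that increases $|\varphi_i|$. The path stays regular by Lemma \ref{chain}. Hence $d_i\le C\cos\varphi_i$, whereas $d_m\ge\delta_0$. Use the first bound of (\ref{holder}) at risky times and the second at the others. This gives $\log(1/\cos\varphi_i)\le C_km2^J$.

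The composition of the $m$ collision maps has $C^2$ norm at most $\prod_i(C/\cos\varphi_i)^C$. Also $|\partial t/\partial\varphi_0|=\zeta_m/\cos\varphi_m\ge\tau_0>0.8$. The first derivatives of $S_b$ are $\pm\sin\varphi_0$ and $\pm\sin\varphi_m$. By the implicit function theorem, $G(b)\le C\sum_i\log(C/\cos\varphi_i)$, which completes Step 1.

\emph{Step 2: counting risky times.} Consider a piece $v\in\cW_k$ with $J(v)$ risky times. Remove its two-letter prefix and suffix; there are $O(k^2)$ possibilities for them. Let the rest have $k'$ letters and $J'$ risky times, so that $k'-J'=k-J(v)$.

By Lemma \ref{returns}, apart from $O(1)$ exceptions near the ends, each of these $J'$ times $i$ has a sign $\pm$ such that both $i\pm1$ and $i\pm2$ are middles of returns. The map $i\mapsto i\pm1$ is injective, because the middle of a return is not the middle of a passage. So any $d$ consecutive times contain at most $d/2+C$ of these risky times. If $J'$ exceeds a constant, one of them is therefore at distance at least $J'-C$ from both ends. Lemma \ref{front}(b), applied at that time, gives
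\[
\#\{v\in\cW_k:J(v)=j\}\le C_\varepsilon k^3e^{(h+\varepsilon)(k-j)} .
\]
Now $2^{5/4}<1+\sqrt2\le e^h$. For large $k$ it follows that $\sum_v2^{5J(v)/4}\le e^{(h+2\varepsilon)k}$. Multiplying over the pieces, we get $\E[2^{5J/4};\,m(b)=m]\le C_ke^{2\varepsilon m}$. H\"older's inequality and (\ref{renewal}) now give
\[
\E[2^J;\,m(b)=m]\le(C_ke^{2\varepsilon m})^{4/5}(Ce^{-cm})^{1/5}.
\]
The constant $c$ does not depend on the present $k$. Choosing $\varepsilon<c/8$ and using Step 1 proves the proposition.
\end{proof}

\subsection{Length distribution at low frequencies}
Put $\phi_n(\xi)=|\cP_n|^{-1}\sum_{\gamma\in\cP_n}e^{i\xi L_\gamma}$.

\begin{proposition}\label{low}
There are functions $a$ and $\Psi$, analytic near $0$, with $a(0)=1$ and $\Psi(0)=0$, such that
\[
\phi_n(\xi)=a(\xi)e^{n\Psi(\xi)}+O(e^{-cn})
\]
uniformly for small real $\xi$. Moreover $\Psi(\xi)=i\mu\xi-\sigma^2\xi^2/2+O(\xi^3)$ with $\mu$ and $\sigma^2$ real.
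\end{proposition}
\begin{proof}
For a periodic sequence $x$ of blocks, let $f(x)$ be the length of the part of its orbit that corresponds to $x_0$. Then $f(x)\le Cm(x_0)$. By (\ref{basic}) and (\ref{mult}), $f$ varies by at most $C2^{-N}$ when $x_{-N},\dots,x_N$ are fixed. So it extends to all two-sided sequences.

Sinai's lemma \cite[Lemma 1.6]{Bowen}, whose proof does not use finiteness of the alphabet, now applies. It gives a function $f^+$ of $x_0,x_1,\dots$ with the same sums over periodic sequences. This function satisfies $|f^+|\le Cm(x_0)$, and it varies by at most $C\theta^N$ when the first $N\ge1$ blocks are fixed, where $\theta=2^{-1/2}$.

We work with bounded Lipschitz functions of one-sided sequences. The distance is $\theta^N$, where $N\ge0$ is the number of common initial blocks. For a chain $v$ of $N$ blocks and $m(v)$ letters, put
\[
g_v(x)=z^{m(v)}e^{i\xi f^+_N(vx)},\qquad\cL\,u(x)=\sum_bg_b(x)u(bx),
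\]
where $f_N^+$ is the Birkhoff sum. We have $\|g_v\|\le C(|z|e^{C|\xi|})^{m(v)}$. By (\ref{renewal}), $\cL$ is analytic in $(z,\xi)$ for $|z|\le e^{-h+c}$ and small $\xi$.

We use Ruelle's telescoping device \cite{Ruelle}. Let $\delta_vu=u(v^\infty)-u(\hat v^\infty)$, where $\hat v$ is $v$ without its last block; omit the second term if $N=1$. Then $\|\delta_v\|\le\theta^{N-1}$. Write $g_w(w^\infty)$ as the sum of $\delta_vg_w$ over the prefixes $v$ of $w$. Letting $w_1$ be the block that contains time $0$, we obtain
\begin{equation}
\sum_nz^n\sum_{\gamma\in\cP_n\text{ with a cut}}e^{i\xi L_\gamma}=\sum_wm(w_1)g_w(w^\infty)=\sum_vm(v_1)\,\delta_v(1-\cL)^{-1}g_v .\label{trace}
\end{equation}
The last sum converges wherever $1-\cL$ is invertible and $\theta F(|z|e^{C|\xi|})<1$. After reducing $c$, this inequality holds for $|z|\le e^{-h+c}$ and small $\xi$.

At $\xi=0$, the operator $\cL$ multiplies constants by $F(z)$ and contracts the Lipschitz seminorm by $\theta F(|z|)<1$. So $(1-\cL)^{-1}$ has exactly one pole in the disc, a simple one at $z=e^{-h}$. By analytic perturbation theory, for small $\xi$ it has exactly one simple pole $z=e^{-h-\Psi(\xi)}$. Cauchy's formula applied to (\ref{trace}), with Proposition \ref{tower}, gives the expansion. Finally $\Psi(-\xi)=\overline{\Psi(\xi)}$ for real $\xi$.
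\end{proof}

\subsection{Length distribution at high frequencies}
Exchanging $X_0$ and $X_1$ in a periodic word changes one letter and never leads to a pruned word. We use many such exchanges to produce cancellation.

\begin{proposition}\label{high}
There are constants $T_0,\delta_1,c,C>0$ and a function $\varepsilon(T)<1$, tending to $0$ as $T\to\infty$, with the following property. For $T_0\le T\le\delta_1n$ there is a set $\cP_n^T\subset\cP_n$ such that
\begin{equation}
q:=1-|\cP_n^T|/|\cP_n|\le C\big(e^{-cn}+\varepsilon(T)^{n/T}\big),\label{q}
\end{equation}
and $\phi_n^T(\xi)=|\cP_n|^{-1}\sum_{\gamma\in\cP_n^T}e^{i\xi L_\gamma}$ satisfies
\begin{equation}
|\phi_n^T(\xi)|\le e^{-cn\min(1,\xi^2)}+Ce^{-cn}\qquad(|\xi|\le e^T).\label{decay}
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: typical chains.} Take a two-sided sequence of independent blocks. By Proposition \ref{moment}, $G(b_l)=o(|l|)$ almost surely. So for some $D_0$ the event
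\begin{equation}
b_j\in\{X_0,X_1\},\qquad\sum_l2^{-|l-j|}e^{2G(b_l)}\le D_0\label{tempered}
\end{equation}
has positive probability. By (\ref{distortion}), a chain lying strictly between two such positions has $\max\rho\le D\min\rho$, where $D$ depends only on $D_0$.

Let $\vartheta\le1/4$ be a small constant, to be chosen in Step 4 in terms of $c_1,C_1,D$ only. By (\ref{basic}) and (\ref{mult}) there is $N_0$ with the following property. Every chain of at least $N_0$ blocks has $\max\rho\le\vartheta$, and attaching it to another chain multiplies $\max\rho$ by at most $\vartheta$.

Call a chain of $M$ blocks \emph{typical} if it has $K\ge c_2M$ marked positions, or \emph{sites}, such that:
\begin{itemize}
\item each site satisfies (\ref{tempered}), with the sum restricted to the chain;
\item at least $N_0$ blocks separate the sites from each other and from the ends;
\item $\sum_{g_j>B}g_j\le K/8$, where $g_j$ is the sum of $G$ from site $j-1$, inclusive, to site $j$, exclusive.
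\end{itemize}
For suitable constants $c_2>0$ and $B\ge\log D+2$, the probability $p_M$ of not being typical tends to $0$. To see this, mark every $(N_0+1)$th position that satisfies (\ref{tempered}). By Kac's formula and Proposition \ref{moment}, the sum of $G$ over $N_0+1$ consecutive returns to (\ref{tempered}) has finite mean. Now take $B$ large and apply the ergodic theorem to the induced map.

Since $G(X_0)=G(X_1)$, typicality does not distinguish $X_0$ from $X_1$. We fix the sites of each typical chain by a rule that does not distinguish them either.

\emph{Step 2: the set $\cP_n^T$.} Write a word with a cut as $b_1\dots b_N$, with time $0$ in $b_1$. Put $N'=\lfloor c_3n\rfloor$. Divide the middle third of $b_1\dots b_{N'}$ into chains of $M=\lceil C_3T\rceil$ blocks, with $C_3$ large. For small $\delta_1$ there are at least $cn/T$ of them. Let $\cP_n^T$ consist of the words with $N\ge N'$ for which at least half of these chains are typical.

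The number of words in a set $Y$ of words with a cut is
\[
e^{hn}\sum_N\E\big[m(b_1);\ m(b_1)+\dots+m(b_N)=n,\ Y\big],
\]
and the events for different $N$ are disjoint. For small $c_3$, the words with $N<N'$ form an exponentially small fraction, by (\ref{renewal}) and Chernoff's bound. The chains are independent of each other and of $b_1$. So the other excluded words form a fraction at most $C(4p_M)^{cn/T}$. This proves (\ref{q}).

Number the sites of all the typical chains of a word as $1,\dots,K_*$. Placing $X_{\omega_j}$ at site $j$, for $\omega\in\{0,1\}^{K_*}$, gives a family of words $w(\omega)$. These families partition $\cP_n^T$. By (\ref{mult}), the vertex at the start of $b_1$ varies over a family by $O(2^{-N'/3})$. Freezing it at one of its values $u$, we have
\[
L_{w(\omega)}=\Phi(\omega)+O(2^{-N'/3}),\qquad\Phi(\omega)=S_{w(\omega)}(u,u).
\]
For small $\delta_1$ the error contributes $O(e^{-cn})$ to (\ref{decay}). It remains to bound the average of $e^{i\xi\Phi}$ over one family, for $\xi\ne0$.

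\emph{Step 3: resonant sites.} For $i<j$ let $\rho_{ij}$ be $\max\rho$ of the chain strictly between sites $i$ and $j$. It depends only on $\omega_{i+1},\dots,\omega_{j-1}$, and
\begin{equation}
\rho_{i-1,j}\le\vartheta\rho_{ij},\qquad\rho_{ij}\le\vartheta^{j-i}.\label{nest}
\end{equation}
Let $j(i)$ be the first $j>i$ with $|\xi|\rho_{ij}\le1/C_1$. Call $i$ \emph{resonant} if $j=j(i)$ lies in the same typical chain as $i$ and $g_j\le B$. By (\ref{lower}) and the distortion bound $D$, a resonant site satisfies
\begin{equation}
c\min(1,|\xi|)\le|\xi|\rho_{i,j(i)}\le1/C_1 .\label{res}
\end{equation}

Fix $\omega$ and a typical chain with $K$ sites. By (\ref{nest}), at most $T+C$ of its sites fail to have $j(i)$ in the chain. This is at most $K/4$ if $C_3$ is large. If $j(i)=j$ is in the chain and $i<j-1$, then
\[
1<C_1|\xi|\rho_{i,j-1}\le De^{g_j}.
\]
By (\ref{nest}), a given $j$ therefore comes from at most $g_j+\log D+2\le g_j+B$ sites $i$. So at most $K/4$ sites lead to some $g_j>B$. At least $K/2$ sites are thus resonant, and they have at least $K/4B$ different values $j(i)$. Summing over the typical chains, we find that \emph{for every $\omega$ the resonant sites have at least $cn$ different values $j(i)$.}

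\emph{Step 4: cancellation.} For $x=(\omega_{i+1},\dots,\omega_{K_*})$, let $f_i(x)$ be the average over $\omega_1,\dots,\omega_i$ of
\[
\exp i\xi[\Phi(\omega_1,\dots,\omega_i,x)-\Phi(0^i,x)].
\]
Then $f_0=1$, and $|f_{K_*}|$ is the quantity to be bounded. We have
\begin{equation}
f_i(x)=\tfrac12\big[f_{i-1}(0x)+e^{i\xi\Delta_i(x)}f_{i-1}(1x)\big],\qquad\Delta_i(x)=\Phi(0^{i-1},1,x)-\Phi(0^i,x).\label{rec}
\end{equation}
If $x$ and $x'$ first differ at site $j$, put $d_i(x,x')=|\xi|\rho_{ij}$. Lemma \ref{cross} gives $|\xi||\Delta_i(x)-\Delta_i(x')|\le C_1d_i$.

Put $\kappa=c_4\min(1,\xi^2)$ with $c_4$ small. We construct sets $Y_i$ and functions $H_i$, with $H_0=1$ and
\[
\bar H_i(x)^2=\tfrac12\big[H_{i-1}(0x)^2+H_{i-1}(1x)^2\big],\qquad H_i^2=(1-\kappa\mathbf 1_{Y_i})\bar H_i^2 ,
\]
such that
\begin{equation}
|f_i|\le H_i,\qquad|f_i(x)-f_i(x')|\le4C_1d_i(x,x')H_i(x).\label{cone}
\end{equation}
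Assume (\ref{cone}) for $i-1$. Then (\ref{rec}) and (\ref{nest}) give $|f_i|\le\bar H_i$ and
\[
|f_i(x)-f_i(x')|\le(4\vartheta+1)C_1d_i\bar H_i(x).
\]
Since $H_i\ge\bar H_i/2$, the second part of (\ref{cone}) holds for any choice of $Y_i$.

To choose $Y_i$, fix values $\omega_{i+1},\dots,\omega_{j-1}$ for which $i$ is resonant with $j(i)=j$. Put $d=|\xi|\rho_{ij}$. We claim that $|f_i|^2\le(1-\kappa)\bar H_i^2$ throughout one of the two cylinders $\omega_j=0$ and $\omega_j=1$.

Suppose that this fails at $x$ in one cylinder and at $x'$ in the other. By the parallelogram law, the two terms in the bracket of (\ref{rec}) at $x$ differ by at most $2\sqrt\kappa\,\bar H_i(x)$. Each has modulus at least $\bar H_i(x)/2$. So their ratio is $1+O(\sqrt\kappa)$, and the same holds at $x'$. By (\ref{cone}) and (\ref{nest}), $f_{i-1}(\alpha x')/f_{i-1}(\alpha x)=1+O(C_1\vartheta d)$ for $\alpha=0,1$. Therefore
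\[
\big|e^{i\xi(\Delta_i(x)-\Delta_i(x'))}-1\big|\le C'(\sqrt\kappa+C_1\vartheta d)
\]
with an absolute constant $C'$. On the other hand, Lemma \ref{cross} and (\ref{res}) give
\[
c_1d/D\le|\xi||\Delta_i(x)-\Delta_i(x')|\le1 .
\]
Choose $\vartheta$ with $C'C_1\vartheta\le c_1/8D$. By (\ref{res}) we can then choose $c_4$ with $C'\sqrt\kappa\le c_1d/8D$. The two estimates now contradict each other, which proves the claim. Let $Y_i$ be the union of the cylinders so selected. This completes the induction.

\emph{Step 5: conclusion.} By construction, $H_{K_*}^2$ is the average over $\omega$ of $\prod_i(1-\kappa\mathbf 1_{Y_i})$. Group the factors as
\[
Z_j=\prod_{i\text{ resonant},\ j(i)=j}(1-\kappa\mathbf 1_{Y_i}).
\]
Then $Z_j$ depends only on $\omega_1,\dots,\omega_j$. The indicator $\chi_j$ that this product is nonempty depends only on $\omega_1,\dots,\omega_{j-1}$. When $\chi_j=1$, at least one value of $\omega_j$ makes $Z_j\le1-\kappa$. Hence the partial products of $Z_j(1-\kappa/2)^{-\chi_j}$ form a supermartingale. By Step 3, $\sum_j\chi_j\ge cn$ for every $\omega$. So $|f_{K_*}|^2\le(1-\kappa/2)^{cn}$, which gives (\ref{decay}).
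\end{proof}

\section{Results}

\subsection{Length distribution for single periodic orbits}
Let $\nu_n(I)$ be the fraction of the orbits in $\cP_n$ whose length lies in $I$.

\begin{theorem}\label{single}
For every $0<r\le1$ there are constants $h\ge\log(1+\sqrt2)$, $\mu$, $\sigma>0$ and $\delta>0$ such that $|\cP_n|=e^{hn}(1+O(e^{-\delta n}))$ and the following hold.

(a) For every $A>0$ and every interval with $|I|\ge e^{-A\sqrt n}$,
\[
|\nu_n(I)-\mathcal N_n(I)|\le C_A|I|/n .
\]

(b) There are sets $\cP_n'\subset\cP_n$ with $|\cP_n'|/|\cP_n|\to1$, and numbers $\varepsilon_n\to0$, such that the contribution $\nu_n'$ of $\cP_n'$ to $\nu_n$ satisfies
\[
|\nu_n'(I)-\mathcal N_n(I)|\le\varepsilon_n|I|/\sqrt n\qquad\text{whenever }|I|\ge e^{-\delta n}.
\]
\end{theorem}
\begin{proof}
The count is (\ref{entropy}) and (\ref{renewal}). Proposition \ref{high} with $T=T_0$ gives $|\phi_n(\xi)|\le e^{-cn\xi^2}+Ce^{-cn}$ for small $\xi$. Comparing with Proposition \ref{low}, we get $\operatorname{Re}\Psi(\xi)\le-c\xi^2$ near $0$. Thus $\sigma^2>0$.

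Let $\widehat{\mathcal N}_n(\xi)=e^{in\mu\xi-n\sigma^2\xi^2/2}$. For $|\xi|\le\xi_0$, with $\xi_0$ small, the two propositions give
\begin{align*}
|\phi_n-\widehat{\mathcal N}_n|&\le C(|\xi|+n|\xi|^3)e^{-cn\xi^2}+Ce^{-cn},\\
|\phi_n^T-\phi_n|&\le\min\big(q,\,Ce^{-cn\xi^2}\big)\le C\sqrt q\,e^{-cn\xi^2/2}.
\end{align*}
For $\xi_0\le|\xi|\le e^T$ we use (\ref{decay}). After reducing $\delta_1$, we obtain
\[
\int_{|\xi|\le e^T}|\phi_n^T-\widehat{\mathcal N}_n|\,d\xi\le C\big(n^{-1}+\sqrt{q/n}\big).
\]
The Beurling--Selberg construction \cite{Vaaler} gives integrable functions $u_-\le\mathbf 1_I\le u_+$ whose Fourier transforms are supported in $[-e^T,e^T]$ and which satisfy $\int(u_+-u_-)\le Ce^{-T}$. These transforms are bounded by $|I|+Ce^{-T}$. By Fourier inversion, the contribution $\nu_n^T$ of $\cP_n^T$ satisfies
\[
|\nu_n^T(I)-\mathcal N_n(I)|\le C|I|\big(n^{-1}+\sqrt{q/n}\big)+Ce^{-T}
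\]
for every interval $I$.

For (a) take $T=2A\sqrt n$. Since $\varepsilon(T)\to0$, (\ref{q}) gives $q\le e^{-T}$ for large $n$. Also $0\le\nu_n(I)-\nu_n^T(I)\le q$, and (a) follows. For (b) take $\delta\le\delta_1/2$ and $T=2\delta n$. Then $q\to0$ by (\ref{q}).
\end{proof}

\subsection{Distributions of length difference and length sum}

\begin{theorem}\label{pairs}
Let $0<r\le1$, and take the constants of Theorem \ref{single}.

(a) For every $A>0$ and all intervals with $|I_-|,|I_+|\ge e^{-A\sqrt n}$,
\begin{gather*}
C_n^-(I_-)=\mathcal N_n^-(I_-)+O(|I_-|/n),\qquad C_n^+(I_+)=\mathcal N_n^+(I_+)+O(|I_+|/n),\\
C_n^\pm(I_-,I_+)=\int_{I_-}\!\int_{I_+}\exp\Big[-\frac{L_-^2+(L_+-2n\mu)^2}{4\sigma^2n}\Big]\frac{dL_+\,dL_-}{4\pi\sigma^2n}+O\Big(\frac{|I_-||I_+|}{n^{3/2}}\Big).
\end{gather*}
The constants depend only on $r$ and $A$.

(b) If only orbits of $\cP_n'$ are counted, these formulas hold for $|I_-|,|I_+|\ge e^{-\delta n}$, with uniform errors $o(|I_\pm|/\sqrt n)$ and $o(|I_-||I_+|/n)$.

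(c) Count all orbits, and use any grid with bin widths between $e^{-\delta n}$ and $1$. Then
\[
\sum_{\rm bins}\big|C_n^\pm(I_-,I_+)-\mathcal N_n^-(I_-)\mathcal N_n^+(I_+)\big|\longrightarrow0 .
\]
\end{theorem}
\begin{proof}
Parts (a) and (b) follow from Theorem \ref{single} and Lemma \ref{reduce}. For (c), sum (b) over the bins within $K\sqrt n$ of $(0,2n\mu)$. The total error there is $o(1)$, and the omitted pairs have mass $o(1)$. Both distributions have mass $1$. So their masses outside this region are small when $K$ is large.
\end{proof}

\begin{corollary}
Let $\pi(n,I)$ count the ordered pairs of primitive regular orbits with at most $n$ collisions and with $L_\gamma-L_{\gamma'}\in I$. Suppose that the intervals $I_n$ stay in a bounded set and $|I_n|\ge e^{-A\sqrt n}$. Then, for every $0<r\le1$,
\[
\pi(n,I_n)\sim\frac{|I_n|}{2\sigma\sqrt\pi}\,\frac{e^{2h}}{(e^h-1)^2}\,\frac{e^{2hn}}{n^{5/2}} .
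\]
\end{corollary}
\begin{proof}
The proof of Lemma \ref{reduce} also applies to $\nu_{n-j}\otimes\nu_{n-j'}$. For fixed $j,j'$, the pairs with $n-j$ and $n-j'$ collisions therefore contribute asymptotically
\[
\frac{e^{h(2n-j-j')}}{n^2}\,\frac{|I_n|}{2\sigma\sqrt{\pi n}} .
\]
A constant multiple of this bounds the contribution for all $j,j'\le n/2$. The remaining pairs number $O(e^{3hn/2})$. Summing over $j,j'\ge0$ gives the formula.
\end{proof}

\section{Summary and discussion}

\subsection{Summary}
The pair statistics of the 4-disk billiard obey a local limit law for every radius $0<r\le1$. Three geometric facts replace the no-eclipse condition. The pruning front is monotone, so few windows fail to decide admissibility. Pruning requires a return, which gives $e^h\ge1+\sqrt2$. This entropy is large enough to outweigh the square-root singularities of grazing collisions.

\subsection{Picture of the periodic peak structure}
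In the bulk, where $L_-$ and $L_+-2n\mu$ are $O(\sqrt n)$, Theorem \ref{pairs}(a) bounds the relative height of any peak by $O(n^{-1/2})$. This covers every fixed bin width. It also covers the convention of \cite{A}, in which the whole range is divided into a fixed number of bins, and it applies to each slice $L_+=\mathrm{const}$. Down to exponentially small widths, Theorem \ref{pairs}(c) shows that peaks can hold only a vanishing fraction of the pairs.

This does not contradict the computations at $n=17$, since our constants are not explicit. It shows that the peaks seen there do not persist for long orbits, either before or after pruning begins.

Two questions remain. First, we do not know whether the exceptional orbits in Theorem \ref{single}(b) must really be removed in the pruned range. For $r<1/\sqrt2$, the results of \cite{PS1,PS2} reach narrower intervals than our part (a) with no removal. Second, the off-diagonal part of (\ref{form}) depends on weighted correlations far smaller than our error terms. We make no claim about its value.

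\subsection{Conclusion}
The property of the pair statistics that survives pruning is the smooth Gaussian law of Theorem \ref{pairs}. Its form is the same for a complete symbolic dynamics, for a pruned one, and for touching disks. The radius enters the leading term only through $h$, $\mu$ and $\sigma$.

\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{CGP} P. Cvitanovi\'c, G. H. Gunaratne and I. Procaccia, Phys. Rev. A \textbf{38}, 1503 (1988).
\bibitem{Hansen} K. T. Hansen, Nonlinearity \textbf{6}, 753 (1993).
\bibitem{Gutzwiller} M. C. Gutzwiller, \emph{Chaos in Classical and Quantum Mechanics} (Springer, 1990).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A \textbf{400}, 229 (1985).
\bibitem{Argaman} N. Argaman et al., Phys. Rev. Lett. \textbf{71}, 4326 (1993).
\bibitem{SR} M. Sieber and K. Richter, Phys. Scr. \textbf{T90}, 128 (2001).
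\bibitem{A} T. Asamizuya, \emph{Statistical properties of periodic orbits in 4-disk billiard system: pruning-proof property}, arXiv:nlin/0503016.
\bibitem{PoS} M. Pollicott and R. Sharp, Invent. Math. \textbf{163}, 1 (2006).
\bibitem{PS1} V. Petkov and L. Stoyanov, \emph{Correlations for pairs of periodic trajectories for open billiards}, arXiv:0906.1257.
\bibitem{PS2} V. Petkov and L. Stoyanov, \emph{Distribution of periods of closed trajectories in exponentially shrinking intervals}, arXiv:1008.4308.
\bibitem{BD} V. Baladi and M. F. Demers, J. Amer. Math. Soc. \textbf{33}, 381 (2020).
\bibitem{CD} V. Climenhaga and J. Day, \emph{Every finite horizon Sinai billiard map has a unique measure of maximal entropy}, arXiv:2604.25881.
\bibitem{BFK} D. Burago, S. Ferleger and A. Kononenko, Ann. of Math. \textbf{147}, 695 (1998).
\bibitem{FL} D. Finamore and M. Leguil, \emph{A CAT(0)-approach to the marked length spectral rigidity of Sinai billiards}, arXiv:2510.18983.
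\bibitem{Climenhaga} V. Climenhaga, Commun. Math. Phys. \textbf{364}, 441 (2018).
\bibitem{Kesten} H. Kesten, J. Math. Phys. \textbf{4}, 960 (1963).
\bibitem{Dolgopyat} D. Dolgopyat, Ann. of Math. \textbf{147}, 357 (1998).
\bibitem{LP} J. Li and W. Pan, Invent. Math. \textbf{231}, 931 (2023).
\bibitem{TZ} M. Tsujii and Z. Zhang, Ann. of Math. \textbf{197}, 65 (2023).
\bibitem{Bishop} R. L. Bishop, \emph{The intrinsic geometry of a Jordan domain}, Int. Electron. J. Geom. \textbf{1}, 33 (2008).
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature} (Springer, 1999).
\bibitem{CM} N. Chernov and R. Markarian, \emph{Chaotic Billiards} (Amer. Math. Soc., 2006).
\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms} (Springer, 1975).
\bibitem{Ruelle} D. Ruelle, Publ. Math. IH\'ES \textbf{72}, 175 (1990).
\bibitem{Vaaler} J. D. Vaaler, Bull. Amer. Math. Soc. \textbf{12}, 183 (1985).
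\end{thebibliography}
\end{document}
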